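\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\sid}{\langle\underline s\rangle}

\title{A triangular proof of the normal form theorem\\for the Brieskorn lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Schulze constructed a normal form for the cokernel of a formal family of differential operators, the main example being the Brieskorn lattice.
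We give a short proof of his result, including its degree bounds, the termination of the algorithm, and the case of a cokernel that is not free.
The reduction steps form one unitriangular system of linear equations, and all assertions are read off from its solution.
No division theorem is used.

\medskip\noindent
\emph{Key words:} Brieskorn lattice, normal form, standard basis, differential operator.

\noindent
\emph{MSC:} 13N10, 13P10, 32S40.
\end{abstract}

\section{Introduction}

Much of what is known about an isolated hypersurface singularity is encoded in the lattice $H''$ introduced by E.~Brieskorn \cite{Bri}.
It determines the complex monodromy and, by B.~Malgrange \cite{Mal}, the local Bernstein--Sato polynomial.
M.~Saito \cite{Sai} described its structure by means of Hodge theory.
To compute with it, one has to express the class of a power series in a basis of $H''$, up to a given power of the operator $s=\partial_t^{-1}$.

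M.~Schulze \cite{Sch} solved this problem for the cokernel $H$ of any formal family of differential operators whose special fibre is an ideal of finite colength.
His main result provides a linear normal form that induces the identity on $H$, an explicit filtration $V$ that tells which terms can be ignored at a given precision, and an algorithm that terminates at each precision.
The normal form yields a presentation of $H$.
It is the basis representation when $H$ is free, as it is for the Brieskorn lattice.
The later account \cite[Sec.~4]{SchD} follows the same plan.

That proof begins by showing that $V$ maps onto the $s$--adic filtration of $H$.
This takes the division theorem for power series, estimates for the degrees of its quotients, and an extremal choice of representatives.
The normal form is then obtained as a limit of runs of the algorithm.
Another known route is homological perturbation, used for polynomial potentials by T.~Johnson-Freyd \cite{JF}.
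It starts from a division by the Jacobian ideal and iterates it in a geometric series.
A separate estimate is then needed to know where each division may be cut off.

Our proof has three steps.
\begin{enumerate}
\item We order the monomials partially, so that each lies below only finitely many others and each reduction step goes down.
\item The reduction steps then form a unitriangular system. Its solution is the normal form.
\item Solving the system preserves every downward closed set of monomials. Hence the statement about $V$ reduces to bounding the weight of a standard monomial.
\end{enumerate}
This is no longer than a proof of the formal division theorem itself, which both routes above take as their input.

The weights, the filtration and the algorithm are Schulze's.
Replacing monomials by series with the same leading terms is the classical mechanism of the division theorem of H.~Grauert, H.~Hironaka and A.~Galligo; see \cite{Gal,HM} and the short account in \cite[Thm.~1]{ACHK}.
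A.~Basalaev \cite[Sec.~3]{Bas} uses a different change of basis for the Brieskorn lattice of a quasihomogeneous polynomial.
Our contribution is the observation that one partial ordering makes the classical mechanism apply to the whole family at once, with the degree bounds as a by-product.

In Section~\ref{sec:lattice}, we compare the Brieskorn lattice with a cokernel.
One familiar lemma on lifting Koszul relations serves both for this comparison and for freeness.
In Section~\ref{sec:family}, we prove the main result.
It consists of Theorem~\ref{thm:main}, Proposition~\ref{prop:alg} and Corollary~\ref{cor:lattice}, with the filtration described in Lemmas~\ref{lem:V} and~\ref{lem:tri}.
The proofs use no result of \cite{Sch}, and only textbook facts otherwise.
In Section~\ref{sec:ex}, we work out an example in which our hypotheses allow a smaller degree bound, and we show that this bound is sharp.

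As in \cite{Sch}, rows are underlined and columns are overlined.
We use positive weights, which are the negatives of the degrees used there.

\section{The Brieskorn lattice as a cokernel}\label{sec:lattice}

Let $\OO=\C\{\ul x\}$, where $\ul x=x_1,\dots,x_n$ and $n\ge2$, and let $\mm$ be its maximal ideal.
Let $f\in\mm$ have an isolated critical point at the origin.
Its partial derivatives $\ul f=f_1,\dots,f_n$ generate an ideal $J$ with $\mm^e\subset J\subset\mm$ for some $e$.
The Brieskorn lattice and its two operators are
\[
H''=\Omega^n/\dd f\wedge\dd\Omega^{n-2},\qquad t[\omega]=[f\omega],\qquad s[\dd\eta]=[\dd f\wedge\eta],
\]
where $\Omega^\bullet$ denotes germs of holomorphic forms.
The operator $s$ is well defined by the Poincar\'e lemma and the identity $\dd f\wedge\dd\xi=-\dd(\dd f\wedge\xi)$.
Identify $\Omega^n$ with $\OO$ and $\Omega^{n-1}$ with $\OO^n$, so that $\dd$ becomes the divergence $\ol a\mapsto\ul\partial\,\ol a=\sum_i\partial_i(a^i)$.
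Then
\begin{equation}\label{eq:coord}
H''=\OO\big/\{\ul f\,\ol a\mid\ul\partial\,\ol a=0\},\qquad s[\ul\partial\,\ol a]=[\ul f\,\ol a],\qquad H''/sH''=\OO/J.
\end{equation}
The formal Brieskorn lattice $\widehat H''$ is the completion of $H''$ with respect to the images $[\mm^k]$.
We compare it with
\begin{equation}\label{eq:BL}
H=R/I,\qquad R=\C[\![s,\ul x]\!],\qquad I=\sum_{i=1}^nF_i(R),\qquad F_i=f_i-s\partial_i.
\end{equation}

The $f_i$ are a system of parameters of $\C[\![\ul x]\!]$, hence a regular sequence.
So every relation $\sum_if_ia^i=0$ in this ring has the form $a^i=\sum_jf_jc_{ij}$ with a skew-symmetric matrix $(c_{ij})$; see \cite[Thms.~16.5, 17.4, 17.8]{Mat}.
The next lemma is the usual way to exploit this; compare \cite[Sec.~9]{PS}.

\begin{lem}\label{lem:tors}
Multiplication by $s$ is injective on $H$.
\end{lem}
\begin{proof}
Let $sp=\sum_iF_i(a^i)$.
Setting $s=0$, we find a skew-symmetric matrix $(c_{ij})$ with $a^i|_{s=0}=\sum_jf_jc_{ij}$.
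Thus $a^i=\sum_jF_j(c_{ij})+s\tilde a^i$ for some $\tilde a^i\in R$.
The $F_i$ commute, because $\partial_i(f_j)=\partial_j(f_i)$.
Hence $\sum_{i,j}F_iF_j(c_{ij})=0$, and $p=\sum_iF_i(\tilde a^i)\in I$.
\end{proof}

\begin{prop}\label{prop:compare}
The $s$--adic and $\mm$--adic topologies on $H''$ agree, and the inclusion $\OO\subset R$ induces $\C[s]$--linear isomorphisms $H''/s^kH''\cong H/s^kH$.
Thus $\widehat H''\cong\varprojlim H/s^kH$.
Under these isomorphisms, $t$ is induced by $f+s^2\partial_s$.
\end{prop}
\begin{proof}
We use \eqref{eq:coord}.
Integration in $x_1$ gives $s[\mm^j]\subset[\mm^{j+1}]$, and $\mm^{j+e+1}\subset J\mm^{j+1}$ gives $[\mm^{j+e+1}]\subset s[\mm^j]$.
So $[\mm^{k(e+1)}]\subset s^kH''\subset[\mm^k]$.

Since $\ul f\,\ol a-s\,\ul\partial\,\ol a\in I$, the inclusion induces a $\C[s]$--linear map $\phi\colon H''\to H$.
Modulo $s$, it is the identity of $\OO/J$.
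It is therefore surjective modulo $s^k$.
If $\phi(h)\in s^kH$ with $k\ge1$, then $h=sh'$, and $\phi(h')\in s^{k-1}H$ by Lemma~\ref{lem:tors}.
By induction, $h\in s^kH''$.

Finally, $\tau=f+s^2\partial_s$ satisfies $\tau F_i=F_i(\tau+s)$.
So it preserves $I$.
It also preserves $s^kR$, and on $\OO$ it is multiplication by $f$.
\end{proof}

\section{Normal forms for families of differential operators}\label{sec:family}

Now let $\K$ be any field and $R=\K[\![\ul s,\ul x]\!]$, with $\ul s=s_1,\dots,s_\nu$ and $\ul x=x_1,\dots,x_n$.
Consider a row of $r$ differential operators
\[
\ul F=\ul f-\sum_{i=1}^\nu s_i\ul D_i.
\]
Here the entries of the $\ul D_i$ are polynomials in $\partial_1,\dots,\partial_n$ with coefficients in $R$, and the entries of $\ul f$ generate an ideal $J\subset\K[\![\ul x]\!]$ of finite colength.
We study the $\K[\![\ul s]\!]$--module $H=R/I$, where $I=\sum_iF_i(R)$.
Let $\pi\colon R\to H$ be the projection.

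Give the $x_i$ positive weights $w(x_i)$.
Fix a local degree ordering $<_{\ul x}$, that is, a multiplicative total ordering of the monomials in $\ul x$ in which higher weight means smaller.
We write $\lead(p)$ for the largest term of $p\ne0$.
Let $\ul g=g_1,\dots,g_l$ be a standard basis of $J$: the $g_j$ lie in $J$, and the leading term of each nonzero element of $J$ is divisible by some $\lead(g_j)$.
Write $\ul g=\ul fU$ with a matrix $U$ over $\K[\![\ul x]\!]$.
The partial standard basis of \cite{Sch} is the row of composite operators
\[
\ul G=\ul F\circ U=\ul g-\sum_is_i\,\ul D_i\circ U.
\]
Each $G_j$ is $\K[\![\ul s]\!]$--linear and maps $R$ into $I$.

A monomial of $R$ is \emph{standard} if no $\lead(g_j)$ divides it.
Since $J$ contains all monomials in $\ul x$ of large degree, only finitely many standard monomials $\ul m=m_1,\dots,m_\mu$ are free of $\ul s$.
The series involving only standard monomials form the free module
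\[
M=\K[\![\ul s]\!]m_1\oplus\dots\oplus\K[\![\ul s]\!]m_\mu.
\]

Let $w(p)$ denote the least weight of a monomial of $p$.
Choose positive weights $w(s_i)$ such that
\begin{equation}\label{eq:W}
w(G_j(v))\ge w(g_j)+w(v)\qquad\text{for all $j$ and all monomials $v$}.
\end{equation}
If the entries of $\ul D_i$ lower weights by at most $\delta_i$, it suffices that $w(s_i)\ge\delta_i+\max_jw(g_j)$.
One may take for $\delta_i$ the order of $\ul D_i$ times $\max_jw(x_j)$, so such weights exist.
Fix a local degree ordering $<_{\ul s}$ for these weights.
Let $<$ be the block ordering that compares monomials first by $<_{\ul s}$ and then by $<_{\ul x}$.
From now on, $\lead$ refers to $<$.

Put $\gamma=\max\{0,w(m_1),\dots,w(m_\mu)\}$ and $\sigma=\max_iw(s_i)$.
Choose an increasing sequence $(N_k)_{k\ge0}$ with
\begin{equation}\label{eq:N}
N_k\ge\gamma+(k-1)\sigma,
\end{equation}
and define the decreasing sequence of monomial ideals
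\[
V_k=\{p\in R\mid w(p)>N_k\}+\sid^kR.
\]

\begin{rem}\label{rem:source}
This includes the choices of \cite[Sec.~3]{Sch}, where the index is $K=-k$.
With $\omega=\max_jw(x_j)$ and $\delta=\max_i\delta_i$, they read
\[
w(s_i)\ge\gamma+\omega+\delta_i,\qquad N_k=k\sigma-\omega-\delta.
\]
They are made there for a standard basis with $w(g_j)\le\gamma+\omega$.
Any minimal standard basis has this property, since a nonconstant leading monomial is then a variable times some $m_i$.
So \eqref{eq:W} holds, and $\sigma\ge\gamma+\omega+\delta$ gives \eqref{eq:N}.
\end{rem}

\begin{lem}\label{lem:V}
The $V_k$ have finite codimension and form a basis of the $\langle\ul s,\ul x\rangle$--adic topology.
Moreover, $V_k\cap M=\sid^kM$.
\end{lem}
\begin{proof}
Only finitely many monomials have weight at most $N_k$, and the least weight occurring in $V_k$ tends to infinity with $k$.
This proves the first claim.
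A standard monomial of degree less than $k$ in $\ul s$ has weight at most $\gamma+(k-1)\sigma\le N_k$, so it is not in $V_k$.
\end{proof}

\begin{defn}
For monomials $u$ and $v$, write $v\prec u$ if $v<u$, $w(v)\ge w(u)$, and the total degree of $v$ in $\ul s$ is at least that of $u$.
A set of monomials is \emph{closed} if with each $u$ it contains all $v\prec u$.
\end{defn}

This is a partial ordering.
Because of the condition on weights, \emph{each monomial lies below only finitely many others}.
The monomials of $V_k$ form a closed set, and so does $\{v\mid v\le u\}$ for each $u$.

\begin{lem}\label{lem:tri}
If $\lead(g_j)$ divides the monomial $u$, then $G_j(u/\lead(g_j))-u$ involves only monomials $\prec u$.
In particular, $G_j(u/\lead(g_j))$ has leading term $u$, and it lies in $V_k$ if $u$ does.
\end{lem}
\begin{proof}
The condition on weights is \eqref{eq:W}.
Let $v=u/\lead(g_j)$, and let $\ul s^\alpha$ be the $\ul s$--part of $u$.
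The terms of $g_jv$ other than $u$ are smaller than $u$ and have the same $\ul s$--part.
The terms of $G_j(v)-g_jv$ lie in $\ul s^\alpha\sid R$, so they are smaller than $u$ and have higher degree in $\ul s$.
\end{proof}

For a nonstandard monomial $u$, let $j(u)$ be the least $j$ such that $\lead(g_j)$ divides $u$.
Put
\[
b_u=\begin{cases}u&\text{if $u$ is standard,}\\ G_{j(u)}\bigl(u/\lead(g_{j(u)})\bigr)&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:basis}
The map $\Phi\colon R\to R$, $\sum_uc_uu\mapsto\sum_uc_ub_u$, is well defined and bijective.
A series $y$ is supported in a given closed set if and only if $\Phi(y)$ is.
In particular, $y$ and $\Phi(y)$ have the same leading monomial.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:tri}, $b_u=u+\sum_{v\prec u}b_{u,v}v$.
So the equation $\sum_vp_vv=\sum_uc_ub_u$ means that
\begin{equation}\label{eq:system}
p_v=c_v+\sum_{u\succ v}b_{u,v}c_u\qquad\text{for all monomials $v$}.
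\end{equation}
These sums are finite.
Given the $p_v$, there is exactly one solution, by induction on the number of monomials $u\succ v$.
Let $S$ be closed.
If $v\notin S$, then all $u\succ v$ are outside $S$.
Hence the equations with $v\notin S$ form a unitriangular system by themselves.
Its solution is zero if and only if its left hand side is zero.
\end{proof}

Split a series $y$ as $y=y_0+\sum_ja^j\lead(g_j)$, where $y_0\in M$ collects the standard terms and $a^j\lead(g_j)$ collects the terms whose monomial $u$ has $j(u)=j$.
Differential operators act term by term, so
\begin{equation}\label{eq:split}
\Phi(y)=y_0+\ul G\,\ol a.
\end{equation}

\begin{defn}
For $p\in R$, split $y=\Phi^{-1}(p)$ in this way, and set $\NF(p)=y_0$ and $\ol Q(p)=\ol a$.
\end{defn}

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item The maps $\NF$ and $\ol Q$ are $\K[\![\ul s]\!]$--linear, and $p=\ul G\,\ol Q(p)+\NF(p)$.
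No monomial of $\NF(p)$ or of $G_j(Q^j(p))$ exceeds $\lead(p)$.
If $p\in M$, then $\NF(p)=p$ and $\ol Q(p)=0$.
Thus $\NF$ is a projection of $R$ onto $M$ with $\pi\circ\NF=\pi$.
\item $\NF(V_k)=\sid^kM$ and $\pi(V_k)=\sid^kH$.
\item $H\cong M/L$, where $L=M\cap I=\NF(I)$ is contained in $\sid M$.
In particular, $\mu=\dim_\K\K[\![\ul x]\!]/J$.
The module $L$ is generated by the $\NF(F_i(\ul x^\beta))$.
Modulo $\sid^kM$, the finitely many with $F_i(\ul x^\beta)\notin V_k$ suffice.
\item The following are equivalent:
\begin{enumerate}
\item $H$ is free over $\K[\![\ul s]\!]$;
\item $L=0$;
\item the $G_j(\ul x^\beta)$ form a standard basis of $I$, that is, each nonzero element of $I$ has the leading monomial of some $\ul s^\alpha G_j(\ul x^\beta)$.
\end{enumerate}
In this case, $\NF$ induces a section $H\cong M$ of $\pi$, which is the representation in the basis $\ul m$.
\end{enumerate}
\end{thm}
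\begin{proof}
Write $y=\Phi^{-1}(p)$.

(1) The splitting of a series depends only on the $\ul x$--parts of its monomials, so it is $\K[\![\ul s]\!]$--linear.
By \eqref{eq:split}, so is $\Phi$, and hence so are $\NF$ and $\ol Q$.
The formula for $p$ is \eqref{eq:split}.
Each of its summands is the image under $\Phi$ of a part of $y$, so Proposition~\ref{prop:basis} bounds its monomials by $\lead(p)$.
Finally, $\Phi$ is the identity on $M$.

(2) If $p\in V_k$, then $y\in V_k$ by Proposition~\ref{prop:basis}, and so $y_0\in V_k\cap M=\sid^kM$.
Conversely, $\sid^kM$ lies in $V_k$ and is fixed by $\NF$.
Now apply $\pi$.

(3) By (1), $\pi$ maps $M$ onto $H$, and its kernel $M\cap I$ equals $\NF(I)$.
If $p\in L$, then $p|_{\ul s=0}$ lies in $J$ and has only standard monomials, so it is zero.
Thus $L\subset\sid M$, and $M/\sid M\cong H/\sid H=\K[\![\ul x]\!]/J$.

An element of $I$ is a sum $\sum_{i,\beta}a_{i,\beta}(\ul s)F_i(\ul x^\beta)$.
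The $F_i$ lower weights by a bounded amount, so all but finitely many $F_i(\ul x^\beta)$ lie in $V_k$.
By (2), these contribute an element of $\sid^kM$ to the normal form.
This proves the claim modulo $\sid^kM$ for every $k$.
The claim for $L$ follows by Krull's intersection theorem.

(4) Clearly (b) implies (a).
If $H$ is free, then $L$ is a direct summand of $M$ contained in $\sid M$.
So $L=\sid L$, and $L=0$.
By Lemma~\ref{lem:tri}, (c) says that no nonzero element of $I$ has a standard leading monomial.
This implies (b).
Conversely, if $L=0$ and $0\ne p\in I$, then $y_0=\NF(p)=0$.
So the leading monomial of $y$, which is that of $p$, is not standard.
\end{proof}

The algorithm solves the equations \eqref{eq:system} with $v\notin V_k$ by substitution.

\begin{alg}\label{alg}\leavevmode
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\textbf{proc} $\mathrm{Reduce}(p\in R,\ k\ge0)$\\
\>$\ol a:=0$; $z:=0$; $q:=p$\\
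\>\textbf{while} $q\notin V_k$ \textbf{do}\\
\>\>let $cu$, with $c\in\K$, be the largest term of $q$ outside $V_k$\\
\>\>$q:=q-cb_u$\\
\>\>\textbf{if} $u$ is standard \textbf{then} $z:=z+cu$ \textbf{else} $a^{j(u)}:=a^{j(u)}+cu/\lead(g_{j(u)})$\\
\>\textbf{return} $(\ol a,z,q)$
\end{tabbing}
\end{alg}

\begin{prop}\label{prop:alg}
Algorithm~\ref{alg} stops after at most $\dim_\K R/V_k$ passes, with
\[
p=\ul G\,\ol a+z+q,\qquad q\in V_k.
\]
The polynomials $\ol a$ and $z$ depend only on $p$ modulo $V_k$, and they obey the bounds of Theorem~\ref{thm:main}(1).
The remainder $z$ is the part of $\NF(p)$ of degree less than $k$ in $\ul s$.
If the algorithm is restarted repeatedly on its output $q$ with strictly increasing values of $k$, then the sums of the outputs $\ol a$ and $z$ converge to $\ol Q(p)$ and $\NF(p)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:tri}, $u$ decreases strictly, and it stays in the finite set of monomials outside $V_k$.
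Let $y'$ be the sum of the terms $cu$ treated.
Then $p=\Phi(y')+q$ and $\Phi(y')=z+\ul G\,\ol a$.
Since $\Phi^{-1}(q)\in V_k$, the polynomial $y'$ is exactly the part of $\Phi^{-1}(p)$ outside $V_k$, and $\Phi^{-1}(q)$ is the rest.
All claims follow from this, Proposition~\ref{prop:basis} and Lemma~\ref{lem:V}.
\end{proof}

To find $\ol a$ and $z$, one needs only the coefficients of $p$ and of the $b_u$ at the finitely many monomials outside $V_k$.
So the algorithm is effective when $\K$ and the coefficients of the data are computable.

\begin{rem}
Algorithm~\ref{alg} is the recursive procedure of \cite{Sch} written as a loop, with the sign of the $D$--term in the reduction step taken from $\ul G$.
That procedure also sets aside terms in $V_k$ along the way.
This does not affect the remainder modulo $\sid^k$, nor does the order of the reduction steps, because $\NF$ kills $b_u$ for nonstandard $u$ and maps $V_k$ into $\sid^kM$.
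\end{rem}

We now apply the theorem to the singularity $f$ of Section~\ref{sec:lattice}.

\begin{cor}\label{cor:lattice}
For the family \eqref{eq:BL}, $\widehat H''\cong H$ is free over $\C[\![s]\!]$ with basis $\ul m$, and $\mu$ is the Milnor number.
The basis representation is $\NF$, and Algorithm~\ref{alg} computes it modulo any power of $s$.
In this basis, $t=A+s^2\partial_s$, where $\ul mA=\NF(f\ul m)$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}(3), any $p\in L$ is $sp'$ with $p'\in M$, and $p'\in I$ by Lemma~\ref{lem:tors}.
So $L=sL$, and $L=0$.
Thus $H\cong M$ is free and $s$--adically complete.
Now use Proposition~\ref{prop:compare} and the identity $(f+s^2\partial_s)(\ul m\,\ol h)=f\ul m\,\ol h+\ul m\,s^2\partial_s(\ol h)$ for $\ol h\in\C[\![s]\!]^\mu$.
\end{proof}

\section{Examples and degree bounds}\label{sec:ex}

We take the running example $f=x^5+x^2y^2+y^5$ of \cite{Sch}, with $w(x)=w(y)=1$ and $x>y$.
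The standard basis computed there is
\[
\ul g=2x^2y+5y^4,\quad 2xy^2+5x^4,\quad 5x^5-5y^5,\quad 10y^6+25x^3y^4,
\]
and the corresponding operators are
\begin{align*}
G_1&=g_1-s\partial_y, & G_3&=g_3-s(x\partial_x-y\partial_y),\\
G_2&=g_2-s\partial_x, & G_4&=g_4+s\,\partial_x\circ2xy-s\,\partial_y\circ(2y^2+5x^3).
\end{align*}
The $m_i$ are $1,x,\dots,x^4,y,\dots,y^5,xy$, so $\mu=11$ and $\gamma=5$.

\begin{exmp}
We have $b_{x^2y^2}=x^2y^2+\frac52y^5-\frac12s$ and $b_{x^5}=x^5-y^5$.
Hence
\[
f=b_{x^2y^2}+b_{x^5}-\tfrac12y^5+\tfrac12s.
\]
By uniqueness of the expansion, $t[1]=\NF(f)=-\frac12y^5+\frac12s$.
This agrees with the last column of the matrix given in \cite{Sch}.
\end{exmp}

\begin{exmp}
The choices of Remark~\ref{rem:source} give $w(s)=7$ and $N_k=7k-2$.
However, the coefficients of $s$ in $G_1,\dots,G_4$ raise weights by at least $-1,-1,0,1$, while the $g_j$ have weights $3,3,5,6$.
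So \eqref{eq:W} already holds for $w(s)=5$, and we may take $N_k=5k$.
By Theorem~\ref{thm:main}(2), every monomial in $x,y$ of degree greater than $5k$ vanishes in $H/s^kH$.

This bound is sharp for every $k\ge1$.
For $k\ge2$,
\begin{align*}
G_1(x^3y^{5k-6})&=2x^5y^{5k-5}+5x^3y^{5k-2}-(5k-6)sx^3y^{5k-7},\\
G_3(y^{5k-5})&=5x^5y^{5k-5}-5y^{5k}+5(k-1)sy^{5k-5}.
\end{align*}
The last two terms of the first line have weight $5k+1$, so $x^5y^{5k-5}$ vanishes in $H/s^kH$.
The second line then gives $y^{5k}\equiv(k-1)sy^{5k-5}$ there.
By induction,
\[
\NF(y^{5k})\equiv(k-1)!\,s^{k-1}y^5\pmod{s^kM},
\]
and this is not zero.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{ACHK} M.E.~Alonso, F.J.~Castro-Jim\'enez, H.~Hauser, C.~Koutschan, Echelons of power series and Gabrielov's counterexample to nested linear Artin approximation, arXiv:1804.08160.

\bibitem{Bas} A.~Basalaev, Elements of Saito theory via Batalin--Vilkovisky algebras, arXiv:2601.00132.

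\bibitem{Bri} E.~Brieskorn, Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen, Manuscripta Math. 2 (1970) 103--161.

\bibitem{Gal} A.~Galligo, Th\'eor\`eme de division et stabilit\'e en g\'eom\'etrie analytique locale, Ann. Inst. Fourier 29 (2) (1979) 107--184.

\bibitem{HM} H.~Hauser, G.~M\"uller, A rank theorem for analytic maps between power series spaces, Publ. Math. IH\'ES 80 (1994) 95--115.

\bibitem{JF} T.~Johnson-Freyd, Homological perturbation theory for nonperturbative integrals, arXiv:1206.5319.

\bibitem{Mal} B.~Malgrange, Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee, in: Lecture Notes in Math. 459, Springer, 1975, pp. 98--119.

\bibitem{Mat} H.~Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.

\bibitem{PS} D.~Pomerleano, P.~Seidel, The quantum connection and its mod $p$ reduction, arXiv:2606.28256.

\bibitem{Sai} M.~Saito, On the structure of Brieskorn lattice, Ann. Inst. Fourier 39 (1989) 27--72.

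\bibitem{Sch} M.~Schulze, A normal form algorithm for the Brieskorn lattice, arXiv:math/0108144.

\bibitem{SchD} M.~Schulze, The differential structure of the Brieskorn lattice, arXiv:math/0306107.

\end{thebibliography}

\end{document}
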